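\documentclass[12pt]{amsart}

\usepackage{fullpage,amssymb,amsmath,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Hp}{\mathbb{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title{Quasiregular Mandelbrot sets are disconnected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quasiregular Mandelbrot set $\M_{K,\theta}$ is the connectedness locus of the family obtained by precomposing $z^2+c$ with an affine stretch of dilatation $K$. Fletcher recently showed that the Douady-Hubbard proof of connectivity breaks down when $K=5$ and $\theta=0$, and left open whether these sets are connected. We prove that for every $K>1$ and every $\theta$, the set $\M_{K,\theta}$ has infinitely many components and is not locally connected. We deduce that the analogue of the Douady-Hubbard map always has folds. In the other direction, we show that this map is a diffeomorphism above a potential which tends to zero as $K\to 1$.
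\end{abstract}

\maketitle

\section{Introduction}

The Mandelbrot set $\M$ is connected. Douady and Hubbard \cite{DH82} proved this by evaluating the B\"ottcher coordinate of $z^2+c$ at the critical value, and showing that the resulting function of $c$ maps $\C\setminus\M$ conformally onto $\C\setminus\overline{\D}$. In this paper we show that connectivity is lost as soon as the quadratic family is composed with an affine stretch, however slight.

Fix $K>1$ and $\theta\in(-\pi/2,\pi/2]$, and set
\[ h(z)=\frac{K+1}{2}\,z+e^{2i\theta}\,\frac{K-1}{2}\,\overline z,\qquad f_c(z)=h(z)^2+c.\]
These degree two quasiregular maps were first iterated by Fletcher and Goodman \cite{FG10}. The plane splits into the escaping set $I(f_c)$ and the set $BO(f_c)$ of points with bounded orbit, and they defined
\[ \M_{K,\theta}=\{c\in\C : 0\in BO(f_c)\}.\]
They showed that this set is compact, and that it consists of those $c$ for which $BO(f_c)$ is connected.

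Fletcher and Fryer \cite{FF12} constructed a B\"ottcher coordinate $\psi_c$ conjugating $f_c$ to $f_0$ near infinity, and Broderius and Fletcher \cite{BF25} constructed a Green's function $G_c$. Using these, Fletcher \cite{F26} studied
\[ \Psi(c)=\psi_c(c)\quad (c\notin\M_{K,\theta}),\qquad G_{\M}(c)=G_c(c).\]
He proved that $\Psi$ is $C^1$, and that it maps $\{G_\M>t\}$ quasiconformally onto $\{G_0>t\}$ whenever $t$ exceeds a certain threshold $t_0$ \cite[Theorem 1.7]{F26}. He also proved that $\Psi$ is not injective when $K=5$ and $\theta=0$ \cite[Theorem 1.3]{F26}. This rules out the Douady-Hubbard argument, but it does not decide whether $\M_{K,\theta}$ is connected, and that question is left open in \cite{F26}. Our main theorem answers it in every case.

\begin{theorem}
\label{thm:main}
For every $K>1$ and every $\theta\in(-\pi/2,\pi/2]$, the set $\M_{K,\theta}$ has infinitely many connected components and is not locally connected. More precisely, it contains a sequence of pairwise disjoint, non-empty, relatively open, compact subsets which converge to a point.
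\end{theorem}

We refer to these subsets as \emph{islands}. Their existence has consequences for $\Psi$, which we state in the terminology of \cite{F26}.

\begin{definition}
A parameter $c\notin\M_{K,\theta}$ is \emph{orientation reversing} if $\det D_c\Psi(c)<0$. The map $\Psi$ has a \emph{fold} in a domain $U\subset\C\setminus\M_{K,\theta}$ if its Jacobian takes both signs in $U$.
\end{definition}

Orientation reversing parameters were proved to exist in \cite{F26} for the single pair $(K,\theta)=(5,0)$. They were also found numerically for $\theta=0$ and various $K\in[1.015,5]$. We show that they always exist.

\begin{theorem}
\label{thm:fold}
For every $K>1$, every $\theta$ and every $t>0$, there is an orientation reversing parameter $c$ with $G_\M(c)<t$. Moreover, $\Psi$ has a fold in a component of $\C\setminus\M_{K,\theta}$, and is not injective.
\end{theorem}

Some positive threshold is therefore unavoidable in \cite[Theorem 1.7]{F26}. However, the threshold $t_0$ used there is at least $1/26$ when $\theta=0$ and $K\leq2$ \cite[Lemma 7.1]{F26}, so it stays away from $0$ in the holomorphic limit. The optimal threshold does not. Set
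\[ t_1=t_1(K,\theta):=\sup\{G_\M(c): c\notin\M_{K,\theta},\ \det D_c\Psi(c)\leq0\}.\]

\begin{theorem}
\label{thm:threshold}
For every $K>1$ and every $\theta$ we have $0<t_1\leq t_0$. For $t\geq 0$, the map
\[ \Psi:\{G_\M>t\}\to\{G_0>t\}\]
is a $C^1$ diffeomorphism if and only if $t\geq t_1$, and it is quasiconformal if $t>t_1$. Finally, $t_1(K,\theta)\to0$ as $K\to1$, uniformly in $\theta$.
\end{theorem}

Let us describe where the islands come from. We find a parameter whose critical orbit lands on a repelling fixed point with two distinct real eigenvalues, something a holomorphic map cannot have. For nearby parameters, the critical orbit can spend a long time $n$ near the fixed point and then return close to $0$, and it can do so repeatedly. As the eigenvalues differ, the rescaled returns lie close to a pair of lines. Their positions approximately obey
\[ x_{j+1}=a+s_jx_j^2,\]
where $a$ is a real coordinate on parameter space, and $s_j$ is positive on one line and negative on the other. For a suitable sequence of signs, the escape rate of this recursion has a local minimum in $a$. We choose $n$ and the number of returns so that, near the minimum, the orbit ends on a piece of the bounded orbit set, while on both sides of the minimum it overshoots this piece. This cuts off an island.

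Rescaling a return map near a Misiurewicz parameter is the classical way of finding small copies of $\M$; see Douady and Hubbard \cite{DH85}, Eckmann and Epstein \cite{EE85} and McMullen \cite{McM00}. The collapse of a planar return map to a one dimensional quadratic map is familiar from the theory of homoclinic tangencies \cite{PT93}. We borrow these two ideas, although we use no results from these works. We also mention that Bielefeld, Sutherland, Tangerman and Veerman \cite{BSTV93} gave numerical evidence that the connectedness locus of another non-conformal family, $|z|^{2\alpha-2}z^2+c$, is connected but not locally connected. Our results do not cover that family.

The paper is organized as follows. In Section \ref{sec:prelim} we put the family in a normal form and study an inverse branch near a fixed point. The Misiurewicz parameter is constructed in Section \ref{sec:mis}. Section \ref{sec:return} contains the estimates for the return map and for its one dimensional model. Theorem \ref{thm:main} is proved in Section \ref{sec:islands}, independently of \cite{F26}. Theorems \ref{thm:fold} and \ref{thm:threshold} are proved in Sections \ref{sec:fold} and \ref{sec:threshold}.

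\section{Preliminaries}
\label{sec:prelim}

We identify $\C$ with $\R^2$, and $D$ denotes the real derivative, taken in the dynamical variable unless we indicate otherwise. For non-zero $u,v\in\C$, we write $u\parallel v$ if $u/v$ is real, and $\angle u\in[0,\pi/2]$ for the angle between the lines $\R u$ and $\R$. We write $A\asymp B$ if $A/B$ lies between two positive constants. The constants $C>0$ and $\vartheta\in(0,1)$ may change from line to line.

An estimate or a limit for a sequence of real analytic maps holds \emph{analytically near} a compact set in $\R^d$ if the maps extend holomorphically to one fixed neighbourhood of that set in $\C^d$, and the statement holds uniformly there. By Cauchy's estimates, such a statement may be differentiated.

\subsection{A normal form}

The map $f_0$ has an invariant ray, as observed in \cite[Section 6]{FG10}. We move a particular one to the positive real axis.

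\begin{lemma}
\label{lem:normal}
There is an invertible real-linear map $L$ such that $L\circ f_c\circ L^{-1}=F_{Lc}$ for all $c$, where
\[ F_c(z)=Q(z)+c,\qquad Q(z)=E(z^2),\qquad E(x+iy)=x+\tau y+i\epsilon y,\]
and the constants $\tau\in\R$ and $\epsilon>0$ satisfy
\begin{equation}
\label{eq:range}
(\tau,\epsilon)\neq(0,1),\qquad 1+\tau^2\leq4\epsilon^2.
\end{equation}
\end{lemma}

\begin{proof}
The map $f_0$ acts on the circle of rays from $0$ with degree two, so it fixes a ray. By homogeneity it has a non-zero fixed point. Let $e$ be a fixed point of largest modulus, and put $L(z)=h(z)/h(e)$. Then $f_c(z)=eL(z)^2+c$, which gives the conjugacy with $E(w)=L(ew)$. This map fixes $1$, preserves orientation and is not conformal, so it has the stated form with $(\tau,\epsilon)\neq(0,1)$.

Any fixed point $e'$ of $f_0$ has $|Le'|^2=|e'|/|e|\leq1$, so all fixed points of $Q$ lie in $\overline\D$. If $\tau^2<2\epsilon-1$, then $1+\tau^2<2\epsilon<4\epsilon^2$. Otherwise $t^2-2\tau t+2\epsilon-1=0$ has a real root with $|t|\geq|\tau|$. Then $(1+it)/(2\epsilon)$ is fixed by $Q$, and so $1+\tau^2\leq1+t^2\leq4\epsilon^2$.
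\end{proof}

In Sections \ref{sec:mis} to \ref{sec:islands} we work with $F_c$ and with
\[ \Nn:=L(\M_{K,\theta})=\{c:0\in BO(F_c)\}.\]
By \eqref{eq:range} we have $\epsilon\geq1/2$, and $\tau=0$ if $\epsilon=1/2$. Explicitly,
\[ Q(x+iy)=x^2-y^2+2\tau xy+2i\epsilon xy,\qquad DF_c(z)u=2E(zu).\]
The map $Q$ is even, and it induces a homeomorphism from the lines through $0$ to the rays from $0$. Fix $r>3$ such that $|F_c(z)|\geq2|z|$ whenever $|z|\geq r$ and $|c+2|\leq1$. We will use freely that $\{(c,z):z\in I(F_c)\}$ is open.

\subsection{The inverse branch $g_c$}

Let $\Hp=\{\Re z>0\}$ and $\Sigma_c=c+(-\infty,0]$. The principal square root gives a branch of $F_c^{-1}$,
\[ g_c:\C\setminus\Sigma_c\to\Hp,\qquad g_c(z)=\sqrt{E^{-1}(z-c)},\]
which can be iterated when $c$ is near $-2$. Since $I-4E$ is invertible, $p\mapsto p-Q(p)$ is a real analytic diffeomorphism from a neighbourhood of $2$ to a neighbourhood of $-2$. Its inverse $c\mapsto p_c$ gives a fixed point of $F_c$ and of $g_c$, and
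\begin{equation}
\label{eq:Imp}
\Im p_c=-\frac{\Im c}{2\epsilon\Re p_c-1}.
\end{equation}
Put $\Lambda_c=DF_c(p_c)$. The eigenvalues of $\Lambda_{-2}=4E$ are $4$ and $4\epsilon\geq2$. We only consider $c$ so close to $-2$ that the eigenvalues of $\Lambda_c$ have real part greater than $1$.

\begin{lemma}
\label{lem:converge}
Let $c'$ be sufficiently close to $-2$. If $\X\subset\C\setminus\Sigma_{c'}$ is compact and $\vartheta<1$ exceeds the spectral radius of $\Lambda_{c'}^{-1}$, then $g_c^n(z)-p_c=O(\vartheta^n)$ analytically near $\{c'\}\times\X$.
\end{lemma}

\begin{proof}
Let $\X_0=\overline\Hp\cap\{|z|\leq r\}$. As $|g_c(z)|\leq\max\{r,|z|/2\}$, we have $g_c(\X_0)\subset\X_0$, and every compact subset of $\C\setminus\Sigma_c$ is eventually mapped into $\X_0$.

A point of $\bigcap_n g_{-2}^n(\X_0)$ has its whole $F_{-2}$-orbit in $\X_0$. If $x+iy$ and $x'+iy'$ are consecutive points of this orbit, then $0\leq x'\leq(1+\tau^2)x^2-2$. By \eqref{eq:range}, this gives $|y'|=2\epsilon x|y|\geq\sqrt2|y|$. The orbit is bounded, so it is real. Then $|x'-2|\geq2|x-2|$, so $x=2$. Hence the nested compact sets $g_{-2}^n(\X_0)$ shrink to the point $2$.

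In a suitable norm, there is a ball about $2$ which $g_c$ maps into itself as a contraction for all $c$ near $-2$. Some iterate of $g_{-2}$ maps $\X_0$ into the interior of this ball, and this persists for nearby parameters. Thus $g_{c'}^n\to p_{c'}$ uniformly on $\X$. In a norm adapted to $\Lambda_{c'}$, the complexification of $g_c$ contracts by the factor $\vartheta$ on a small complex ball about $p_{c'}$, for all complexified $c$ near $c'$. A complex neighbourhood of $\X$ enters this ball after a fixed number of steps, and the lemma follows.
\end{proof}

Set $\alpha_j=\cos(\pi/2^{j+1})$. Then $\alpha_0=0$ and $2\alpha_{j+1}^2-1=\alpha_j$, so
\begin{equation}
\label{eq:cheb}
g_{-2}^n(0)=2\alpha_n,\qquad Dg_{-2}^n(0)=\frac{(4E)^{-n}}{\alpha_1\cdots\alpha_n}.
\end{equation}
Here $4^n(1-\alpha_n)\to\pi^2/8$, and $\alpha_1\cdots\alpha_n\to2/\pi$ by Vi\`ete's formula.

We call a parameter $c$ near $-2$ \emph{nodal} if $\Lambda_c$ has two distinct real eigenvalues. We then denote the smaller one by $\lambda_c$, and a corresponding eigenvector, chosen locally analytically in $c$, by $v_c$. If $\epsilon\neq1$, all parameters near $-2$ are nodal.

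\begin{lemma}
\label{lem:xi}
For nodal $c$ there is a real analytic function $\xi_c:\C\setminus\Sigma_c\to\R$ without critical points, with $\xi_c(p_c)=0$ and with the following property. If $c'$ is nodal and $\X\subset\C\setminus\Sigma_{c'}$ is compact, then for some $\vartheta<1$,
\[ \lambda_c^n\,(g_c^n(z)-p_c)=\xi_c(z)v_c+O(\vartheta^n)\]
analytically near $\{c'\}\times\X$.
\end{lemma}

\begin{proof}
Put $u_n=g_c^n(z)-p_c$, and use the maximum norm in an eigenbasis of $\Lambda_c$. We have $u_{n+1}=\Lambda_c^{-1}u_n+O(|u_n|^2)$, so $|u_{n+1}|\leq|\lambda_c|^{-1}(1+C|u_n|)|u_n|$. Since $\sum|u_n|$ is uniformly bounded by Lemma \ref{lem:converge}, so is $\lambda_c^nu_n$. Therefore
\[ \lambda_c^{n+1}u_{n+1}=\lambda_c\Lambda_c^{-1}(\lambda_c^nu_n)+O(|\lambda_c|^{-n}).\]
The matrix $\lambda_c\Lambda_c^{-1}$ fixes $v_c$, and its other eigenvalue has modulus less than $1$. So the $v_c$-coordinate of $\lambda_c^nu_n$ converges geometrically to a limit $\xi_c(z)$, and the other coordinate tends geometrically to $0$. Finally, $D\xi_c(p_c)v_c=1$ and $\xi_c=\lambda_c^n\,\xi_c\circ g_c^n$, so $D\xi_c$ vanishes nowhere.
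\end{proof}

Let $\nu_c$ be a unit vector spanning $\ker D\xi_c(0)$. We need to know the directions of $v_c$ and $\nu_c$.

\begin{lemma}
\label{lem:directions}
The following hold for $c$ near $-2$.
\begin{enumerate}[(a)]
\item If $\epsilon\neq1$, then $\R v_{-2}$ and $\R\nu_{-2}$ are the two eigenlines $\R$ and $\R\omega$ of $E$, where $\omega=\tau+i(\epsilon-1)$. If $\epsilon>1$, then $v_{-2}$ is real and $\xi_{-2}(0)\neq0$. If $\epsilon<1$, then $\nu_{-2}$ is real.
\item If $\tau=0$, then $\angle Q(\nu_c)=O(|\Im c|)$. If also $\epsilon<1$, then $\angle(iE^{-1}v_c)=O(|\Im c|)$.
\item If $\epsilon=1$ and $\tau\Im p_c>0$, then $c$ is nodal, and $\angle v_c$ and $\angle Q(\nu_c)$ are $O(|\Im c|^{1/2})$.
\item If $\epsilon\leq1$, then $\ker D\xi_c(z)\to\R$ as $(c,z)\to(-2,0)$ with $c$ nodal.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:cheb}, and it implies (d) when $\epsilon<1$. If $\tau=0$ and $c$ is real, then $\Lambda_c$ and $Dg_c^n(0)$ are diagonal, so $v_c$ and $\nu_c$ lie on the coordinate axes. As $Q$ maps both axes into $\R$, part (b) follows from analytic dependence on $c$.

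Now let $\epsilon=1$, so that $\tau\neq0$, and write $p_c=x+iy$. The vector $1+it$ is an eigenvector of $\Lambda_c$ exactly when
\[ (\tau x-y)t^2+\tau yt-y=0.\]
The roots are $O(|y|^{1/2})=O(|\Im c|^{1/2})$, and they are real and distinct when $\tau y$ is small and positive. By Lemma \ref{lem:converge} with $\vartheta=1/3$, consecutive terms of $\Lambda_c^n(g_c^n(z)-p_c)$ differ by $O(5^n9^{-n})$. This sequence therefore converges analytically near $(-2,0)$ to a map $\Phi_c(z)$. By \eqref{eq:cheb}, $D\Phi_{-2}(0)=\frac\pi2I$, and $D\Phi_c(0)$ preserves $\R$ when $c$ is real. For nodal $c$, the function $\xi_c$ is the $v_c$-coordinate of $\Phi_c$, so $D\Phi_c(z)$ maps $\ker D\xi_c(z)$ to an eigenline of $\Lambda_c$. This proves (c) and the remaining case of (d).
\end{proof}

\subsection{Properties of $G_c$ and $\Psi$}

The next theorem concerns the original family $f_c$, and is needed only in Sections \ref{sec:fold} and \ref{sec:threshold}. Write $P_n(c)=f_c^n(c)$.

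\begin{theorem}[\cite{F26}, building on \cite{FF12,BF25}]
\label{thm:known}
Let $K>1$ and $\theta\in(-\pi/2,\pi/2]$.
\begin{enumerate}[(a)]
\item The function $G_c(z)\geq0$ is jointly continuous, vanishes exactly when $z\in BO(f_c)$, and satisfies $G_c\circ f_c=2G_c$ and
\[ G_c(z)\leq\log\max\{|z|,|c|,1\}+\log(K^2+1).\]
We have $G_\M(c)\to\infty$ as $c\to\infty$. For some positive continuous function $b$ on the circle, $G_0(z)=\log^+(|z|/b(\arg z))$.
\item There is $C$ such that, on the set $\{|z|\geq C\sqrt{1+|c|}\}$, the map $\psi_c(z)$ is jointly $C^1$ and $D\psi_c(z)=I+O(|c|/|z|^2)$. If $(c,P_n(c))$ lies in this set, then $f_0^n(\Psi(c))=\psi_c(P_n(c))$.
\item The map $\Psi$ is $C^1$ and $G_0\circ\Psi=G_\M$. It is injective near infinity, and $D_c\Psi\to I$ as $c\to\infty$.
\item The Jacobian of $\Psi$ has the same sign as $\det R_\infty(c)$, where
\[ R_\infty(c)=\sum_{j\geq0}[Df_c^j(c)]^{-1}.\]
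It is positive if $|c|>2$ or if $G_\M(c)>t_0$.
\end{enumerate}
\end{theorem}

In \cite{F26}, part (a) is contained in Theorem 2.4, Corollary 2.6 and Lemmas 2.7, 4.3 and 4.4, and part (b) in Proposition 3.1 and Section 4.3. For (c) and (d), see Theorem 1.2, Corollary 4.2, Lemma 4.8, Proposition 4.12, and Theorem 1.7 with its proof.

\section{A Misiurewicz parameter}
\label{sec:mis}

The islands will accumulate at the parameter provided by the following proposition.

\begin{proposition}
\label{prop:mis}
There exist a nodal parameter $c_*$ arbitrarily close to $-2$, an integer $N\geq1$, a bounded open set $W$ with $\overline W\cap\Sigma_{c_*}=\emptyset$, and a point $q\in W\setminus\{0\}$ with the following properties.
\begin{enumerate}[(a)]
\item The map $\Theta(c)=F_c^N(c)+p_c$ vanishes at $c_*$ and has invertible derivative there.
\item The matrix $DF_{c_*}^N(c_*)$ is invertible, and $DF_{c_*}^N(c_*)\,Q(\nu_{c_*})\nparallel v_{c_*}$.
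\item We have $F_{c_*}(q)=\pm p_{c_*}$ and $\xi_{c_*}(q)\neq\xi_{c_*}(0)$.
\item There are $C,\delta_0>0$ such that, for all $c$ near $c_*$, every $z\in\partial W\cap BO(F_c)$ satisfies $|z|\leq C|c-c_*|^{\delta_0}$.
\end{enumerate}
\end{proposition}

We will construct a sequence $c_m\to-2$, and take $c_*=c_m$ and $N=m+1$ for one large $m$.

\subsection{The construction and the proof of (a)}

If $\epsilon>1/2$, let $\beta=0$ and $w_*=\pm i\pi/2$, with the sign chosen so that $\tau\Im w_*\geq0$. If $\epsilon=1/2$, let $\beta=\pi/2$ and $w_*=\frac\pi2(1+i\sqrt2)$. In both cases, $w_*$ is a zero of
\begin{equation}
\label{eq:wstar}
w\mapsto Q(w)+\frac{\pi^2}{4}-i\beta\Im w,
\end{equation}
and the Jacobian of this map at $w_*$ is $4\epsilon(\Im w_*)^2\neq0$.

\begin{lemma}
\label{lem:cm}
For all large $m$ there are $c_m$ and $\zeta_m$, with $c_m\to-2$ and $2^m\zeta_m\to w_*$, such that
\begin{equation}
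\label{eq:cm}
c_m=-g_{c_m}^m(\zeta_m),\qquad F_{c_m}(\zeta_m)=-p_{c_m}.
\end{equation}
The map $c\mapsto F_c^{m+1}(c)+p_c$ vanishes at $c_m$ and has invertible derivative there. If $\epsilon>1/2$, then $p_{c_m}=2+O(4^{-m})$.
\end{lemma}

\begin{proof}
Let $b_*=-Q(w_*)$. For $b$ near $b_*$, we first solve
\[ 2p-Q(p)=4^{-m}b\]
for $p$ near $2$. If $\epsilon>1/2$, then $2I-4E$ is invertible and there is a solution $p=2+O(4^{-m})$. If $\epsilon=1/2$, put $t=4^{-m/3}$ and $p=2-t^2X+itY$. The equation becomes
\[ 2X-t^2X^2+Y^2=t\Re b,\qquad XY=\Im b.\]
At $t=0$ and $b=b_*$ this has a solution with $Y^3=-2\Im b_*\neq0$, where the Jacobian in $(X,Y)$ is $-3Y^2$, so the implicit function theorem applies. In either case we obtain $p=2+O(4^{-m/3})$ analytically near $b_*$. Put $c=p-Q(p)$ and $d=4^{-m}b$, so that $p=p_c$ and $c+p=d$.

For real $s$ we have $F_c(sp)=(2s^2-1)p+(1-s^2)d$. Hence
\[ \alpha_{j+1}p=g_c\bigl(\alpha_jp+(1-\alpha_{j+1}^2)d\bigr).\]
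By Lemma \ref{lem:converge} with $c'=-2$ and $\X=[0,2]$, it follows that
\[ g_c^{m-j-1}(\alpha_{j+1}p)-g_c^{m-j}(\alpha_jp)=O(\vartheta^{m-j}4^{-j}4^{-m})\qquad(0\leq j<m).\]
Summing over $j$ gives $\alpha_mp-g_c^m(0)=o(4^{-m})$, and so $4^m(g_c^m(0)-p)\to-\pi^2/4$. We also have
\[ 4^m\bigl(g_c^m(2^{-m}w)-g_c^m(0)\bigr)\to i\beta\Im w.\]
For $\epsilon>1/2$ this follows from Lemma \ref{lem:converge} with $\vartheta<1/2$. For $\epsilon=1/2$ it follows from Lemma \ref{lem:xi} and \eqref{eq:cheb}, because $(\lambda_c/2)^m\to1$. All these limits hold analytically near $(b_*,w_*)$. Writing $\zeta=2^{-m}w$, we conclude that
\[ \mathcal E_m(b,w):=4^m\bigl(F_c(\zeta)+p,\ c+g_c^m(\zeta)\bigr)\to\Bigl(Q(w)+b,\ b-\frac{\pi^2}{4}+i\beta\Im w\Bigr)\]
in $C^1$ near $(b_*,w_*)$. By \eqref{eq:wstar}, the limit has a non-degenerate zero at this point. So $\mathcal E_m$ has non-degenerate zeros $(b_m,w_m)\to(b_*,w_*)$, and these give \eqref{eq:cm}.

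For $b$ near $b_m$, put $w(b)=2^mF_c^m(c)$. Then $b\mapsto\mathcal E_m(b,w(b))$ is an immersion whose second component vanishes identically. Its first component, $4^m(F_c^{m+1}(c)+p_c)$, therefore has invertible derivative with respect to $b$, and hence with respect to $c$.
\end{proof}

\subsection{The proof of (b)}

We show that, for large $m$, the parameter $c=c_m$ is nodal and satisfies (b). Write $\zeta=\zeta_m$ and
\[ z_j=x_j+iy_j=g_c^{m-j}(\zeta)\qquad(0\leq j\leq m),\]
so that $z_0=-c$, $F_c(z_j)=z_{j+1}$ and $z_m=\zeta$. None of these points is $0$, so $DF_c^{m+1}(c)$ is invertible. When $c$ is nodal, put $u_0=Q(\nu_c)$ and $u_{j+1}=E(z_ju_j)$. We have to prove that
\begin{equation}
\label{eq:goal}
\zeta u_m\nparallel E^{-1}v_c.
\end{equation}

\emph{Case 1: either $\epsilon=1/2$, or $\tau\neq0$ and $\epsilon\neq1$.} Here $c$ is nodal. By Lemma \ref{lem:directions}(a),
\begin{equation}
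\label{eq:case1}
w_*\nu_{-2}\nparallel v_{-2}\qquad\text{and}\qquad \nu_{-2}^2\nparallel v_{-2}.
\end{equation}
Indeed, if $\epsilon=1/2$, then $\nu_{-2}$ is real, $v_{-2}$ is imaginary and $w_*$ is not imaginary. Otherwise $w_*$ is imaginary, and $\omega$ is neither real nor imaginary.

Suppose that \eqref{eq:goal} fails for infinitely many $m$. Along these $m$, the line $\R u_m$ tends to $\R v_{-2}/w_*$, which differs from $\R\nu_{-2}$ by \eqref{eq:case1}. By Lemma \ref{lem:xi}, $\lambda_c^mDg_c^m(\zeta)$ tends to a linear map with kernel $\R\nu_{-2}$ and image $\R v_{-2}$. Since $u_0\parallel Dg_c^m(\zeta)u_m$, we obtain $Q(\nu_{-2})\parallel v_{-2}$ in the limit. As $v_{-2}$ is an eigenvector of $E$, this contradicts the second part of \eqref{eq:case1}.

\emph{Case 2: $\epsilon>1/2$, and either $\tau=0$ or $\epsilon=1$.} Put $B=\Im c$ and $A_j=\prod_{l<j}2\epsilon x_l$. By Lemmas \ref{lem:converge} and \ref{lem:cm} and \eqref{eq:cheb}, for large $m$ and $l<m$ we have $x_l\geq1$ and $|x_l-2|\leq C(\vartheta^{m-l}+4^{-m})$. Hence $A_j\asymp(4\epsilon)^j$ for $j\leq m$, and by dominated convergence,
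\[ 1-\sum_{l=1}^mA_l^{-1}\to\mu:=1-\frac1{4\epsilon-1}>0.\]
The recursion $y_0=-B$, $y_{j+1}=2\epsilon x_jy_j+B$ gives $y_j=-BA_j(1-\sum_{l=1}^jA_l^{-1})$. As $|y_m|\asymp2^{-m}$, we find that $B$ and $y_m$ have opposite signs, and that
\begin{equation}
\label{eq:B}
|B|\asymp(8\epsilon)^{-m},\qquad |y_j|\leq C2^{-m}(4\epsilon)^{j-m}.
\end{equation}
By \eqref{eq:Imp}, $\Im p_c$ has the sign of $y_m$. If $\epsilon=1$, our choice of $w_*$ therefore gives $\tau\Im p_c>0$, and Lemma \ref{lem:directions}(c) applies. So $c$ is nodal throughout Case 2.

The action of $E$ on lines fixes $\R$ with derivative $\epsilon$. Therefore $\angle u_{j+1}\leq2\epsilon(\angle u_j+|y_j|)$ for $j<m$, as long as the right hand side is small. By induction and \eqref{eq:B},
\[ \angle u_j\leq(2\epsilon)^j\angle u_0+C2^{-m}\qquad(j\leq m),\]
provided that $(2\epsilon)^m\angle u_0$ is small. By Lemma \ref{lem:directions} and \eqref{eq:B}, this last quantity is $O(4^{-m})$ if $\tau=0$, and $O(2^{-m/2})$ if $\epsilon=1$. Thus $\angle u_m\to0$, and $\angle u_m=O(2^{-m})$ if $\tau=0$.

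If $\epsilon\geq1$, the line spanned by $\zeta u_m$ tends to $i\R$, while the line spanned by $E^{-1}v_c$ tends to $\R$. This gives \eqref{eq:goal}. If $\epsilon<1$, then $\tau=0$ and both lines tend to $i\R$, so we compare the rates. The imaginary part of $F_c(\zeta)=-p_c$ reads
\[ 2\epsilon x_my_m=-B-\Im p_c=-(\mu+o(1))B,\]
so $\angle(i\zeta)\asymp|x_m/y_m|\asymp(2\epsilon)^{-m}$. This is much larger than both $\angle u_m=O(2^{-m})$ and $\angle(iE^{-1}v_c)=O((8\epsilon)^{-m})$, and \eqref{eq:goal} follows again.

\subsection{The set $W$ and the proofs of (c) and (d)}

Fix a large $m$. Let $c_*=c_m$, $\zeta=\zeta_m$ and $N=m+1$, and omit the subscript $c_*$ from $F$, $g$, $p$, $\xi$ and $\Sigma$. We will cut $BO(F)$ at $0$, using an escaping path which starts at the critical value.

Let $J$ be the segment from $g(3)$ to $3$. For the parameter $-2$ this segment is $[\sqrt5,3]$, so for large $m$ we have $J\cup[3,\infty)\subset I(F)\cap\Hp$. The point $p$, the arcs $g^j(J)$ for $j\geq0$, and the ray $[3,\infty)$ form a path $\gamma_0$ in $\Hp$ from $p$ to infinity. It need not be simple. All of its points other than $p$ escape. As $c_*$ has bounded orbit and $c_*\neq-p$, the path $-\gamma_0$ avoids the critical value. It therefore lifts under $F$ to a path $\gamma_1$ starting at $\zeta$. The formula for $Q$ shows that $F(\Sigma)\subset\Hp$ when $c_*$ is near $-2$, so $\gamma_1$ avoids $\Sigma$. We may thus define
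\[ \gamma=-g^m\circ\gamma_1.\]
This is a path in $-\Hp$ from $c_*$ to infinity, with $F^N\circ\gamma=-\gamma_0$. All of its points other than $c_*$ escape.

Each component of $\C\setminus\gamma$ is simply connected and omits $c_*$. So there is a continuous branch of $F^{-1}$ on $\C\setminus\gamma$ which agrees with $g$ on $\Hp$. Let $W_0$ be its image. Then $F^{-1}(\C\setminus\gamma)$ is the disjoint union of the open sets $W_0$ and $-W_0$, and hence $\partial W_0\subset F^{-1}(\gamma)$. The set $W_0$ contains $p$ and one of the points $\pm\zeta$. It is disjoint from $\Sigma$, because a point $z\in W_0\cap\Sigma$ would satisfy $z=g(F(z))\in\Hp$. The compact set $\overline{W_0}\cap BO(F)\subset W_0\cup\{0\}$ therefore has a bounded open neighbourhood $V$ with $\overline V\cap\Sigma=\emptyset$. We set $W=W_0\cap V$.

We now prove (c). If $\epsilon>1$, take $q=p$. Then $\xi(q)=0\neq\xi(0)$ for large $m$, by Lemma \ref{lem:directions}(a). If $\epsilon\leq1$, let $q$ be whichever of $\pm\zeta$ lies in $W$. As $w_*$ is not real, Lemma \ref{lem:directions}(d) shows that $\xi$ is strictly monotone on the segment $[-\zeta,\zeta]$ for large $m$. So $\xi(q)\neq\xi(0)$ in this case too.

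For (d), let $\gamma^{(j)}$ be the part of $\gamma$ corresponding to the arc $g^j(J)$. A point $z\in\partial W$ is either $0$, or lies in a fixed compact subset of $I(F)$, or satisfies $F(z)\in\gamma^{(j)}$ for some $j\geq0$. Points of the second kind escape under $F_c$ for all $c$ near $c_*$, so let $z$ be of the third kind. Since $F^N$ is a local diffeomorphism at $c_*$, the set $\gamma^{(j)}$ lies within $C\vartheta^j$ of $c_*$. Hence $|z|\leq C\vartheta^{j/2}$. With $l=N+1+j$ we have $F^l(z)\in\pm J$, and the orbit of $z$ stays in $\{|z|\leq r\}$ up to time $l$. If $M\geq2$ is a Lipschitz constant for $Q$ on $\{|z|\leq r+1\}$, then
\[ |F_c^l(z)-F^l(z)|\leq M^l|c-c_*|\]
whenever the right hand side is at most $1$. A fixed neighbourhood of $\pm J$ escapes for all $c$ near $c_*$. So $z\in BO(F_c)$ forces $M^j|c-c_*|\geq1/C$. Together with $|z|\leq C\vartheta^{j/2}$, this proves (d), and completes the proof of Proposition \ref{prop:mis}.

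\section{Estimates for the return map}
\label{sec:return}

We fix $c_*$, $N$, $W$ and $q$ as in Proposition \ref{prop:mis}. Let $\chi_c$ be the local inverse of $-F_c^N$ near $p_{c_*}$, depending analytically on $c$, with $\chi_{c_*}(p_{c_*})=c_*$. Set
\[ \xi=\xi_{c_*},\qquad \ell=D\xi(0),\qquad v=D\chi_{c_*}(p_{c_*})v_{c_*},\qquad \X=\overline W\cup\overline\D.\]
For a large integer $n$ and $c$ near $c_*$, put
\[ \rho=\lambda_{c_*}^{-n},\qquad \Gamma_c=\chi_c\circ g_c^n.\]
Then $\Gamma_c$ is an inverse branch of $F_c^{N+n}$, defined on a neighbourhood of $\X$. We suppress the dependence on $n$ in the notation.

\subsection{Rescaling}

We use the position of the first return as a coordinate on parameter space.

\begin{lemma}
\label{lem:chart}
For large $n$ there is a continuous injection $\iota:\overline\D\to\C$ such that $c=\iota(z)$ satisfies $c=\Gamma_c(z)$ and $|c-c_*|\leq C\rho$. For some $\vartheta<1$, uniformly for $c\in\iota(\overline\D)$ and $z,z'\in\X$,
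\begin{align*}
\Gamma_c(z')-\Gamma_c(z)&=\rho\,\bigl[(\xi(z')-\xi(z))\,v+O(\vartheta^n)\bigr],\\
D\Gamma_c(z)u&=\rho\,\bigl[(D\xi(z)u)\,v+O(\vartheta^n)|u|\bigr].
\end{align*}
\end{lemma}

\begin{proof}
Near $c_*$, the equation $c=\Gamma_c(z)$ is equivalent to $\Theta(c)=p_c-g_c^n(z)$. The right hand side is $O(\vartheta^n)$ in $C^1$, by Lemma \ref{lem:converge}. By Proposition \ref{prop:mis}(a) and the contraction principle, there is a unique solution $c=\iota(z)$ near $c_*$. It is continuous in $z$, and $|c-c_*|=O(\vartheta^n)$. The map $\iota$ is injective, since $z=F_c^{N+n}(c)$.

It follows that $\lambda_c^{-n}=\rho(1+O(n\vartheta^n))$. By Lemma \ref{lem:xi}, after increasing $\vartheta$, we have $g_c^n-p_c=\rho[\xi v_{c_*}+O(\vartheta^n)]$ in $C^1$ on $\X$. This gives $|c-c_*|\leq C\rho$, and composing with $\chi_c$ gives the two estimates.
\end{proof}

For $w_1$ in a fixed bounded set, put $c=\iota(\rho w_1)$ and define
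\[ T_c(w)=\rho^{-1}F_c^{N+n+1}(\rho w),\qquad \Delta(w_1,w)=\rho^{-2}\bigl(\Gamma_c(\rho w)-c\bigr),\]
the latter for $\rho w\in\X$. The map $T_c$ is the rescaled return map. By the homogeneity of $Q$,
\begin{equation}
\label{eq:return}
T_c(0)=w_1,\qquad\text{and}\qquad Q(w)=\Delta(w_1,w')\ \Longrightarrow\ T_c(w)=w'.
\end{equation}
Since $c=\Gamma_c(\rho w_1)$, Lemma \ref{lem:chart} gives, uniformly as $n\to\infty$,
\begin{align}
\Delta(w_1,w)&=\ell(w-w_1)\,v+o(1)|w-w_1| &&\text{if }|w|\leq\rho^{-2/3},\label{eq:near}\\
\Delta(w_1,w)&=\rho^{-1}\bigl[(\xi(\rho w)-\xi(0))\,v+O(\vartheta^n)\bigr] &&\text{if }\rho w\in\X.\label{eq:far}
\end{align}

The set $Q^{-1}(\R v)$ is a union of two lines. By Proposition \ref{prop:mis}(b), neither of them is $\ker\ell$. For $\tilde v$ near $v$, there are therefore unique vectors $e_\pm(\tilde v)$ and numbers $s_-(\tilde v)<0<s_+(\tilde v)$, continuous in $\tilde v$, such that
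\[ \ell(e_\pm(\tilde v))=1,\qquad Q(e_\pm(\tilde v))=s_\pm(\tilde v)\,\tilde v.\]
If $t\neq0$ is real with sign $\pm$, and $x=\ell(w)$, then
\begin{equation}
\label{eq:cross}
Q(w)=t\tilde v\quad\Longleftrightarrow\quad w=x\,e_\pm(\tilde v)\ \text{ and }\ t=s_\pm(\tilde v)\,x^2.
\end{equation}
We are free to divide $v_{c_*}$ by a non-zero real number. This multiplies $\xi$ by that number and divides the two coefficients by it, exchanging their labels if it is negative. So we may assume that
\[ s_-(v)=-1,\qquad s_+(v)=\kappa\geq1.\]
We put $C_0=2\max\{|e_-(v)|,|e_+(v)|\}$.

\subsection{The one dimensional model}

We will follow orbits whose first two returns lie near the line $\R e_-(v)$, and whose later returns lie near $\R e_+(v)$. Accordingly, let $s_1=s_2=-1$ and $s_j=\kappa$ for $j\geq3$, and define
\[ X_1(a)=a,\qquad X_{j+1}(a)=a+s_jX_j(a)^2.\]
Then $X_3=a(1-a(a-1)^2)$ has a unique zero $a_0$ in $(3/2,2)$, and
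\[ X_2<0<X_3<a<X_4<X_5<\cdots\qquad\text{for } 3/2\leq a<a_0.\]
On $[3/2,a_0]$ we define the escape rate $H(a)=\lim_{j\to\infty}2^{-j}\log X_j(a)$. For $j\geq4$ we have $X_j\geq3/2$ and $0\leq\log X_{j+1}-2\log X_j\leq C$, so the limit is uniform and positive.

\begin{lemma}
\label{lem:well}
There are $3/2<a_1<a_2<a_3<a_0$ and $0<H_0<H_1<\frac54H_0$ such that
\[ H(a_2)=H_0,\qquad H(a_1)=H(a_3)=H_1,\qquad H_0\leq H\leq H_1\ \text{ on }[a_1,a_3].\]
\end{lemma}

\begin{proof}
Differentiating the recursion gives, for $j\geq5$,
\[ 2^{-j}\frac{X_j'}{X_j}=\frac{1}{16X_4}\left(\prod_{i=4}^{j-1}\frac{\kappa X_i^2}{X_{i+1}}\right)\left(X_4'+\sum_{l=4}^{j-1}\prod_{i=4}^{l}\frac1{2\kappa X_i}\right).\]
The first product converges uniformly to a positive limit. As $2\kappa X_i\geq3$, the sum converges uniformly to a limit in $(0,1/2]$. In particular $H$ is $C^1$. Now $X_4'=1+2\kappa X_3X_3'$ equals $1$ at $a_0$. At $a=3/2$ we have $X_3=15/16$ and $X_3'=-2$, so $X_4'=1-15\kappa/4<-1/2$. Thus $H'(3/2)<0<H'(a_0)$.

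The minimum $H_0$ of $H$ is therefore attained at an interior point $a_2$, and is less than the values at both endpoints. Take $H_1>H_0$ close to $H_0$, and let $(a_1,a_3)$ be the component of $\{H<H_1\}$ containing $a_2$.
\end{proof}

Choose $\eta>0$ so small that, for all $a\in[a_1,a_3]$, the numbers $x_j=X_j(a)$ satisfy the following inequalities with $2\eta$ in place of $\eta$:
\begin{equation}
\label{eq:pattern}
x_2\leq-\eta,\qquad \eta\leq x_3\leq a-\eta,\qquad x_j\geq a+\eta\quad(j\geq4).
\end{equation}
The number of returns will tend to infinity, so we need a stability statement which is uniform in this number.

\begin{lemma}
\label{lem:stable}
For every $\eta_1>0$ there are $\eta_2>0$ and $k_0$ with the following property. Suppose that $k\geq k_0$, that $x_1=a\in[a_1,a_3]$, and that
\[ x_{j+1}=a+\tilde s_jx_j^2,\qquad|\tilde s_j-s_j|\leq\eta_2\qquad(1\leq j<k).\]
Then $x_2,\ldots,x_k$ satisfy \eqref{eq:pattern} strictly, $|x_j|\leq x_k$ for all $j\leq k$, and
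\[ |2^{-k}\log x_k-H(a)|\leq\eta_1.\]
\end{lemma}

\begin{proof}
For each fixed $j$, we have $x_j\to X_j(a)$ uniformly as $\eta_2\to0$. This gives the strict inequalities for $j\leq4$. If $\eta_2\leq1/2$ and $j\geq4$, then $x_{j+1}\geq(3+x_j^2)/2\geq x_j+1$. This gives the remaining inequalities, and also $|x_j|\leq x_k$ when $k$ is large. Moreover, $|\log x_{j+1}-2\log x_j|\leq C$ for $j\geq4$, with $C$ depending only on $\kappa$. Hence, for $4\leq j\leq k$,
\[ |2^{-k}\log x_k-H(a)|\leq 2^{-j}|\log x_j-\log X_j(a)|+2^{1-j}C.\]
Choose first $j$ large and then $\eta_2$ small.
\end{proof}

\section{The islands}
\label{sec:islands}

Put $\Xi(z)=\pm(\xi(z)-\xi(0))$, with the sign chosen so that $\Xi(q)>0$. Fix $\delta\in(0,\delta_0)$ so small that the error in \eqref{eq:far} satisfies $\vartheta^n=o(\rho^\delta)$. Then fix $H_*$ with
\begin{equation}
\label{eq:Hstar}
(1-\delta)H_*<H_0<H_*<H_1.
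\end{equation}
For each large $k$ we take $n=\lfloor 2^{k+1}H_*/\log\lambda_{c_*}\rfloor$, so that
\begin{equation}
\label{eq:tuning}
2^{-k}\log\rho^{-1/2}=H_*+o(1).
\end{equation}
In this section, $o(1)$ refers to $k\to\infty$ and is uniform in all other variables.

\begin{definition}
A \emph{chain} is a tuple $(w_1,\ldots,w_{k+1})\in\C^{k+1}$ such that, with $x_j=\ell(w_j)$, $a=x_1$ and $z=\rho w_{k+1}$,
\begin{enumerate}[(i)]
\item $a_1\leq a\leq a_3$;
\item $|w_1|\leq2C_0$, $|w_j|\leq\rho^{-2/3}$ for $2\leq j\leq k$, and $x_2,\ldots,x_k$ satisfy \eqref{eq:pattern};
\item $z\in\overline W$ and $\Xi(z)\geq\rho^\delta$;
\item $Q(w_j)=\Delta(w_1,w_{j+1})$ for $1\leq j\leq k$.
\end{enumerate}
We call $c=\iota(\rho w_1)$ its \emph{parameter} and $z$ its \emph{endpoint}. The chain is \emph{strict} if $z\in W$ and all the inequalities are strict. We write $\widehat U_k$ for the set of parameters of chains, and $U_k$ for the set of parameters of strict chains.
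\end{definition}

By \eqref{eq:return}, the endpoint of a chain lies on the critical orbit:
\begin{equation}
\label{eq:endpoint}
z=F_c^{k(N+n+1)}(0).
\end{equation}
The set of chains is compact, so $\widehat U_k$ is compact. The set $U_k$ is open. Indeed, $\Delta(w_1,\cdot)$ is a local diffeomorphism which depends continuously on $w_1$ in the $C^1$ topology. After a small change of $w_1$ in a strict chain, we can therefore solve (iv) successively for nearby $w_2,\ldots,w_{k+1}$. Finally, $\iota$ is an open map on $\D$, by invariance of domain.

We will use the following consequence of \eqref{eq:near} twice. Suppose that $|w_1|\leq2C_0$ and $a=\ell(w_1)\in[a_1,a_3]$. Suppose also that $x=\ell(w)$ satisfies $|x-a|\geq\eta$, and that $|w|\leq\min\{C_0|x|,\rho^{-2/3}\}$. Then $|w-w_1|\leq C|x-a|$, and so
\begin{equation}
\label{eq:step}
\Delta(w_1,w)=(x-a)(v+o(1)).
\end{equation}

\begin{lemma}
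\label{lem:isolated}
For all large $k$ we have $\widehat U_k\cap\Nn\subset U_k$.
\end{lemma}

\begin{proof}
Consider any chain. By (iii), (iv) and \eqref{eq:far}, $Q(w_k)=\pm\rho^{-1}\Xi(z)(v+o(1))$. So \eqref{eq:cross} gives
\begin{equation}
\label{eq:last}
|w_k|\leq C_0x_k,\qquad x_k^2\asymp\rho^{-1}\Xi(z).
\end{equation}
We now work downwards. If $j<k$ and $|w_{j+1}|\leq C_0|x_{j+1}|$, then \eqref{eq:step} gives $Q(w_j)=(x_{j+1}-a)(v+o(1))$. By \eqref{eq:pattern}, $x_{j+1}-a$ has the sign of $s_j$. Hence, by \eqref{eq:cross},
\[ |w_j|\leq C_0|x_j|,\qquad x_{j+1}=a+(s_j+o(1))x_j^2.\]
By induction this holds for all $j<k$, with an error which is uniform in $j$.

Lemma \ref{lem:stable} now shows that \eqref{eq:pattern} holds strictly. Also $|w_1|\leq C_0a<2C_0$, and $|w_j|\leq C_0x_k=O(\rho^{-1/2})$ for $j\leq k$, since $\Xi$ is bounded on $\overline W$. So all the inequalities in (ii) are strict. The same lemma, together with \eqref{eq:tuning} and \eqref{eq:last}, gives
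\[ H(a)=H_*+2^{-k-1}\log\Xi(z)+o(1).\]
In particular $H(a)\leq H_*+o(1)<H_1$, so $a$ is neither $a_1$ nor $a_3$. If we had $\Xi(z)=\rho^\delta$, then $H(a)=(1-\delta)H_*+o(1)<H_0$ by \eqref{eq:Hstar}, contrary to Lemma \ref{lem:well}. Thus $\Xi(z)>\rho^\delta$.

Finally, suppose that the parameter $c$ of the chain lies in $\Nn$. Then $z\in BO(F_c)$ by \eqref{eq:endpoint}. If $z\in\partial W$, then Proposition \ref{prop:mis}(d) and Lemma \ref{lem:chart} give $|z|\leq C\rho^{\delta_0}$. Hence $\Xi(z)\leq C\rho^{\delta_0}<\rho^\delta$, which is impossible. So $z\in W$, and the chain is strict.
\end{proof}

It remains to produce chains. Fix a closed disc $D_q\subset W$, centred at $q$, on which $\Xi>0$.

\begin{lemma}
\label{lem:exist}
For all large $k$ the following holds. For every continuous map $\tilde q:\iota(\overline\D)\to D_q$, there is a chain whose parameter $c$ and endpoint $z$ satisfy $z=\tilde q(c)$.
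\end{lemma}

\begin{proof}
Fix $\eta_1>0$ less than each of $H_*-H_0$, $H_1-H_*$ and $\frac54H_*-H_1$, and let $\eta_2$ be given by Lemma \ref{lem:stable}. Let $\mathcal B$ be a closed disc about $v$ on which $|s_\pm-s_\pm(v)|\leq\eta_2$ and $|e_\pm|\leq C_0$. We will define a continuous self-map of $[a_1,a_3]\times\mathcal B^{k-1}$.

Given $(a,v_1,\ldots,v_{k-1})$, put $x_1=a$ and
\[ x_{j+1}=a+s_\pm(v_j)x_j^2,\qquad w_j=x_j\,e_\pm(v_j)\qquad(1\leq j<k),\]
where $\pm$ is the sign of $s_j$. Put $c=\iota(\rho w_1)$ and $w_{k+1}=\tilde q(c)/\rho$. By \eqref{eq:far} and \eqref{eq:cross}, the equation $Q(\hat w)=\Delta(w_1,w_{k+1})$ has a unique solution with $\hat x:=\ell(\hat w)>0$. It depends continuously on the data, and satisfies $|\hat w|\leq C_0\hat x$ and $\hat x^2\asymp\rho^{-1}$. By \eqref{eq:tuning},
\begin{equation}
\label{eq:xhat}
2^{-k}\log\hat x=H_*+o(1).
\end{equation}
Put $w_k=x_k\hat w/\hat x$. For $j\leq k$, Lemma \ref{lem:stable} gives
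\[ |w_j|\leq C_0|x_j|\leq C_0\exp\bigl(2^k\cdot\tfrac54H_*\bigr)=\rho^{-5/8+o(1)}<\rho^{-2/3}.\]
So conditions (i), (ii) and (iii) hold for large $k$. By \eqref{eq:step}, the vectors
\[ v_j'=\frac{\Delta(w_1,w_{j+1})}{x_{j+1}-a}\qquad(1\leq j<k)\]
lie in $\mathcal B$. Let $a'$ be the point of $[a_1,a_3]$ which is the nearest point of $[a_2,a_3]$ to $a+\hat x-x_k$.

By Brouwer's theorem, the map $(a,v_1,\ldots,v_{k-1})\mapsto(a',v_1',\ldots,v_{k-1}')$ has a fixed point, and there $a\in[a_2,a_3]$. Lemma \ref{lem:stable} and \eqref{eq:xhat} show that $x_k<\hat x$ if $a=a_2$, and that $x_k>\hat x$ if $a=a_3$. In either case we would have $a'\neq a$. So $a_2<a<a_3$ at the fixed point, which forces $x_k=\hat x$ and $w_k=\hat w$. This is (iv) for $j=k$. For $j<k$ we have $Q(w_j)=(x_{j+1}-a)v_j=\Delta(w_1,w_{j+1})$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:isolated}, for large $k$ the set
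\[ Z_k:=\widehat U_k\cap\Nn=U_k\cap\Nn\]
is compact and relatively open in $\Nn$. Since $q\neq0$, the implicit function theorem gives a continuous function $\tilde q$ near $c_*$ with $\tilde q(c_*)=q$ and $F_c(\tilde q(c))=\pm p_c$. By Lemma \ref{lem:exist} and \eqref{eq:endpoint}, there is $c\in\widehat U_k$ whose critical orbit lands on $p_c$. So $Z_k$ is non-empty.

By Lemma \ref{lem:chart}, the compact sets $\widehat U_k$ converge to $c_*$. They do not contain $c_*$, because $F_{c_*}^{N+n}(c_*)=p_{c_*}\notin\overline\D$. Hence they are pairwise disjoint along a subsequence. Each $Z_k$ is a union of components of $\Nn$, so $\Nn$ has infinitely many components, and no neighbourhood of $c_*$ in $\Nn$ is connected. Applying $L^{-1}$ completes the proof.
\end{proof}

\section{Folds}
\label{sec:fold}

We return to the family $f_c$. Recall that a proper $C^1$ map from an open subset of $\C$ to a domain in $\C$ has a degree. It is the sum of the signs of the Jacobian over the preimages of any regular value.

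\begin{lemma}
\label{lem:degree}
The map $\Psi:\C\setminus\M_{K,\theta}\to I(f_0)$ is proper. It has degree $1$ on the unbounded component of its domain, and degree $0$ on any other component.
\end{lemma}

\begin{proof}
We use Theorem \ref{thm:known}(a) and (c). The set $I(f_0)$ is connected. Properness follows from $G_0\circ\Psi=G_\M$, since $\{s\leq G_\M\leq t\}$ is compact for $0<s\leq t$. If $|c|$ is large, then all preimages of $\Psi(c)$ have the same large potential as $c$, so they lie in the region where $\Psi$ is injective. Hence $c$ is the only preimage, and the Jacobian is positive there.
\end{proof}

The next lemma shows that $\Psi$ cannot be degenerate everywhere near an island. Write $\Omega(t)=\{0<G_\M<t\}$.

\begin{lemma}
\label{lem:area}
For all large $k$ and all $t>0$, the set $\Psi(L^{-1}(\widehat U_k)\cap\Omega(t))$ has positive area.
\end{lemma}

\begin{proof}
Choose $z_0$ of large modulus with $Lz_0\in\Hp$. By Theorem \ref{thm:known}(b) and the implicit function theorem, there are a closed disc $Y\subset I(f_0)$ and a continuous function $z(c,y)$, defined for $c$ near $L^{-1}c_*$ and $y\in Y$, which takes values near $z_0$ and satisfies $\psi_c(z(c,y))=y$. With the sign from Proposition \ref{prop:mis}(c), let $\tilde\chi_c$ be the local inverse of $\pm F_c$ such that $\tilde\chi_{c_*}(p_{c_*})=q$. By Lemma \ref{lem:converge}, the point
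\[ \tilde q(c)=\tilde\chi_c\circ g_c^j\bigl(Lz(L^{-1}c,y)\bigr)\]
lies in $D_q$ for all $c$ in a fixed neighbourhood of $c_*$, all $y\in Y$ and all large $j$.

Fix $k$ so large that Lemma \ref{lem:exist} holds and $\iota(\overline\D)$ lies in this neighbourhood, and put $l=k(N+n+1)+j$. By that lemma and \eqref{eq:endpoint}, for every $y\in Y$ there is $c\in L^{-1}(\widehat U_k)$ with $P_l(c)=z(c,y)$. Then $f_0^l(\Psi(c))=y$ and $G_\M(c)=2^{-l}G_0(y)$. If $j$ is large enough, these parameters all lie in $\Omega(t)$. The image of the set in the statement under the smooth map $f_0^l$ therefore contains $Y$, so that set is not null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fold}]
Suppose that $\det D_c\Psi\geq0$ on $\Omega(t)$ for some $t>0$. Take two large values of $k$ for which the sets $\widehat U_k$ are disjoint. By Lemma \ref{lem:isolated}, $G_\M$ is positive on the two compact sets $L^{-1}(\widehat U_k\setminus U_k)$. After decreasing $t$, we may assume that they are disjoint from $\Omega(t)$. Then each of the two sets $L^{-1}(\widehat U_k)\cap\Omega(t)$ is open and closed in $\Omega(t)$, so $\Psi$ maps it properly to the annulus $\{0<G_0<t\}$.

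By Lemma \ref{lem:area} and Sard's theorem, each of these two restrictions attains a regular value. As the Jacobian is non-negative, each has degree at least $1$. On the rest of $\Omega(t)$ the degree is at least $0$. The total degree is thus at least $2$, which contradicts Lemma \ref{lem:degree}. Hence $\Omega(t)$ contains an orientation reversing parameter.

Let $U$ be the component of $\C\setminus\M_{K,\theta}$ containing such a parameter. By Sard's theorem, some regular value has a preimage in $U$ with negative Jacobian. The degree of $\Psi$ on $U$ is non-negative, so the same value has a preimage in $U$ with positive Jacobian. Thus $\Psi$ has a fold in $U$. An injective map on a domain has constant local degree, so $\Psi$ is not injective.
\end{proof}

\section{The optimal threshold}
\label{sec:threshold}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
We have $t_1>0$ by Theorem \ref{thm:fold}, and $t_1\leq t_0$ by Theorem \ref{thm:known}(d). If $t\geq t_1$, then the Jacobian is positive on $\{G_\M>t\}$. By Lemma \ref{lem:degree}, each point of $\{G_0>t\}$ then has exactly one preimage, so $\Psi$ is a diffeomorphism between these sets. Conversely, suppose that $\Psi$ is a diffeomorphism from $\{G_\M>t\}$ onto the connected set $\{G_0>t\}$. Its Jacobian is positive near infinity, hence everywhere on $\{G_\M>t\}$, and so $t\geq t_1$. If $t>t_1$, then the dilatation of $\Psi$ is continuous on the closed set $\{G_\M\geq t\}$ and tends to $1$ at infinity. It is therefore bounded there, and $\Psi$ is quasiconformal on $\{G_\M>t\}$.

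Suppose that the last assertion fails. Then there are $t>0$, $K_n\to1$, angles $\theta_n$ and parameters $c_n$ such that, in the family given by $(K_n,\theta_n)$,
\[ G_\M(c_n)\geq t,\qquad \det R_\infty(c_n)\leq0.\]
By Theorem \ref{thm:known}(d) we have $|c_n|\leq2$, so we may assume that $c_n\to c$, and also that $K_n\leq2$. Theorem \ref{thm:known}(a) gives
\[ 2^jt\leq\log\max\{|P_j(c_n)|,2\}+\log5.\]
Hence there is $j_0$, independent of $n$, such that $|P_j(c_n)|\geq3$ for all $j\geq j_0$. The orbit $z_0=c$, $z_{j+1}=z_j^2+c$ satisfies the same bound. So $c\notin\M$, and no $z_j$ is zero. Since $\|Df_{c_n}(z)^{-1}\|\leq(2|z|)^{-1}$, dominated convergence shows that $R_\infty(c_n)$ tends to multiplication by the complex number
\[ R=\sum_{j\geq0}\ \prod_{l<j}\frac1{2z_l}.\]
It follows that $|R|^2\leq0$, so $R=0$.

Now let $P_j$ and $\Psi$ refer to the holomorphic family. Then
\[ \frac{\Psi'(c)}{\Psi(c)}=\lim_{j\to\infty}2^{-j}\frac{P_j'(c)}{P_j(c)}=\frac Rc\prod_{l\geq0}\frac{z_l^2}{z_{l+1}}=0,\]
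since the product converges. This contradicts the theorem of Douady and Hubbard \cite{DH82} that $\Psi$ is conformal on $\C\setminus\M$.
\end{proof}

\begin{thebibliography}{BSTV93}

\bibitem[BSTV93]{BSTV93} B. Bielefeld, S. Sutherland, F. Tangerman and J. J. P. Veerman, Dynamics of certain nonconformal degree-two maps of the plane, \emph{Experiment. Math.} \textbf{2} (1993), 281--300.

\bibitem[BF25]{BF25} M. Broderius and A. N. Fletcher, An analogue of Green's functions for quasiregular maps, arXiv:2408.11256.

\bibitem[DH82]{DH82} A. Douady and J. H. Hubbard, It\'eration des polyn\^omes quadratiques complexes, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{294} (1982), 123--126.

\bibitem[DH85]{DH85} A. Douady and J. H. Hubbard, On the dynamics of polynomial-like mappings, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{18} (1985), 287--343.

\bibitem[EE85]{EE85} J.-P. Eckmann and H. Epstein, Scaling of Mandelbrot sets generated by critical point preperiodicity, \emph{Comm. Math. Phys.} \textbf{101} (1985), 283--289.

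\bibitem[F26]{F26} A. N. Fletcher, Equipotentials and folds for quasiregular Mandelbrot sets, arXiv:2609.36377.

\bibitem[FF12]{FF12} A. Fletcher and R. Fryer, On B\"ottcher coordinates and quasiregular maps, arXiv:1205.1978.

\bibitem[FG10]{FG10} A. Fletcher and D. Goodman, Quasiregular mappings of polynomial type in $\R^2$, \emph{Conform. Geom. Dyn.} \textbf{14} (2010), 322--336.

\bibitem[McM00]{McM00} C. T. McMullen, The Mandelbrot set is universal, in \emph{The Mandelbrot set, theme and variations}, London Math. Soc. Lecture Note Ser. 274, Cambridge University Press, 2000, 1--17.

\bibitem[PT93]{PT93} J. Palis and F. Takens, \emph{Hyperbolicity and sensitive chaotic dynamics at homoclinic bifurcations}, Cambridge University Press, 1993.

\end{thebibliography}

\end{document}
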